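\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FG}{\mathscr F_G}
\newcommand{\PG}{\mathscr P_G}
\newcommand{\RG}{\mathscr R(G)}
\newcommand{\M}{\mathscr M}
\newcommand{\V}{\mathscr V}
\newcommand{\X}{\mathscr X}
\newcommand{\B}{\mathscr B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Topology of Operator Frame Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaftal, Larson and Zhang proved that the operator frame generators for a unitary representation of an infinite discrete group form a norm path-connected set. We prove that this set and its subset of Parseval generators are absolute retracts, and so are contractible and locally contractible. This holds for every infinite group, every ordinary or projective representation that has a generator, and every multiplicity. The Parseval generators are homeomorphic to a Hilbert space precisely when the representation is countably generated, which is always the case in a separable setting. For finite groups we determine exactly when the generators are connected and when they are contractible. The main step in finite multiplicity concerns partial isometries in a diffuse von Neumann algebra with a faithful normal tracial state. It shows in particular that the unitary group of every $II_1$ factor, in the strong operator topology, is homeomorphic to a Hilbert space. This strengthens Jekel's theorem that the group is contractible when the factor is separable.
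\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Frames that are orbits of a group, such as Gabor frames and frames of translates, are a meeting point of frame theory and operator algebras. A frame of this kind is determined by its generator, and it is natural to ask how the generator can be deformed without destroying the frame property.

Han and Larson \cite[Theorem 6.17]{HL} described the Parseval frame vectors for a unitary representation $(G,\pi,H)$ of a countable group by means of the unitary group of $\pi(G)''$, and deduced that they form a path-connected set. Kaftal, Larson and Zhang \cite{KLZ} replaced the generating vector by an operator $A\in B(H,H_o)$ for which
\[
aI\le \sum_{g\in G}\pi_gA^*A\pi_g^*\le bI\qquad\text{for some } a,b>0 .
\]
Denote the set of these operators by $\FG$, and by $\PG$ the subset where the sum equals $I$. By \cite[Theorem 8.1]{KLZ}, $\FG$ is norm path-connected if $\dim H_o<\infty$, and also if the group von Neumann algebra $\RG$ is diffuse, that is, if $G$ is infinite. Operator frame generators for group-like unitary systems were studied later in \cite{Me}.

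An example shows what is involved in going beyond paths. Let $\pi$ be the left regular representation and $H_o=\mathbb C$. The Parseval frame vectors are then the vectors $U\chi_e$ with $U$ unitary in $\RG$, and the distance between two of them is the trace norm $\|U-U'\|_2$. So $\PG$ is the unitary group of $\RG$ in the \emph{strong} operator topology. Popa and Takesaki \cite{PT} proved that this group is contractible for a class of $II_1$ factors containing the McDuff factors, and Ozawa \cite{Oz} added the free group factors of finite rank. Jekel \cite{Je} then proved contractibility for all separable $II_1$ factors, using asymptotic freeness. For countable $G$ his results give the homotopy type of $\PG$ in this example, and they are the strongest earlier results on the question that we know of. They do not give the local structure of $\PG$. Moreover, for general $\pi$ and $H_o$ the set $\PG$ is not a group, and when $\dim H_o=\infty$ its topology is neither the norm topology nor the strong topology of the parametrizing algebra.

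The main result of this article is Theorem \ref{T:main}. \emph{For every infinite $G$, the spaces $\FG$ and $\PG$ are absolute retracts as soon as they are nonempty. Moreover, $\PG$ is homeomorphic to a Hilbert space if and only if $\pi$ is countably generated, and it is homeomorphic to $H$ itself if $\dim H_o<\infty$.} Thus every continuous family of generators that is indexed by a closed subset of a metric space extends to the whole space. Path-connectedness is the case of the subset $\{0,1\}$ of $[0,1]$.

Our method is to place the Parseval generators inside the convex set of operators with upper frame bound at most one, and to push continuous families off the complement by arbitrarily small moves. The starting point is Dye's theorem \cite{Dy} that the unitaries of a diffuse von Neumann algebra are weakly dense in its unit ball. See \cite{Chi} for a recent Baire category form of that theorem. The sections are arranged as follows.

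In Section \ref{S:param} we recall the parametrization of generators from \cite{KLZ}, allowing projective representations so as to include Gabor systems.

In Section \ref{S:top} we state the results of infinite-dimensional topology that we use and derive two criteria from them.

In Section \ref{S:finite} we treat finite groups. Here the necessity assertion of \cite[Theorem 8.1 (ii)]{KLZ} needs a correction, since connectedness depends on the representation as well as on the group.

In Section \ref{S:trace} we prove that, in a diffuse tracial von Neumann algebra, the partial isometries with a given nonzero initial projection are homeomorphic to a Hilbert space (Theorem \ref{T:trace}). We combine the operator M\"obius transformations, which Harris \cite{Ha} used to prove the Russo--Dye theorem, with a fourth moment estimate on a torus. No free probability is needed. As a consequence the unitary group of the algebra is homeomorphic to a Hilbert space. For separable abelian algebras this consequence goes back to Bessaga and Pe\l czy\'nski \cite{BP}.

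In Section \ref{S:main} we treat infinite multiplicity and prove the main theorem.

Groups need not be countable and Hilbert spaces need not be separable. We always assume $H\ne\{0\}$, and $\FG$ and $\PG$ always carry the norm topology of $B(H,H_o)$.

\section{Parametrization of operator frame generators}\label{S:param}

Let $G$ be a discrete group and let $\pi$ be a projective unitary representation of $G$ on $H$. Thus $\pi_e=I$ and $\pi_g\pi_h=\sigma(g,h)\pi_{gh}$ for scalars $\sigma(g,h)$ of modulus one. Ordinary representations are those with $\sigma=1$.

\begin{definition}\label{D:gen}
An operator $A\in B(H,H_o)$ is a frame generator for $(G,\pi,H)$ if $S_A:=\sum_{g\in G}\pi_gA^*A\pi_g^*$ converges strongly to a bounded invertible operator. It is Parseval if $S_A=I$. The sets of frame generators and of Parseval frame generators are denoted by $\FG$ and $\PG$. We call $\pi$ countably generated if the orbits of some countable subset of $H$ span a dense subspace.
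\end{definition}

If $A\in\FG$, the orbit of $A^*H_o$ spans a dense subspace of $H$. Hence, when $\FG\neq\emptyset$, the representation is countably generated as soon as $H$ or $H_o$ is separable.

\subsection*{The parametrizing algebra}
Let $\{\chi_g\}$ be the standard basis of $\ell^2(G)$, let $\lambda_g\chi_h:=\sigma(g,h)\chi_{gh}$, and let $\RG:=\lambda(G)'$. It is standard that $\chi_e$ is cyclic for $\RG$ and that $\tau(x):=(x\chi_e,\chi_e)$ is a faithful normal tracial state on $\RG$. Put
\[
H_G:=\ell^2(G)\otimes H_o,\qquad \M:=\RG\otimes B(H_o)=(\lambda(G)\otimes I_o)',
\]
and define $L_g:H_o\to H_G$ by $L_gh:=\chi_g\otimes h$. Then $E(Z):=L_e^*ZL_e$ is the slice map $\tau\otimes id$ from $\M$ to $B(H_o)$. For $X\in\M$ set
\[
\|X\|_e:=\|L_e^*X\|=\|E(XX^*)\|^{1/2}.
\]
Since $L_g=(\lambda_g\otimes I_o)L_e$, we have
\begin{equation}\label{e:sum}
\|X\xi\|^2=\sum_{g\in G}\|L_e^*X(\lambda_g^*\otimes I_o)\xi\|^2\qquad(X\in\M,\ \xi\in H_G).
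\end{equation}
In particular $\|\cdot\|_e$ is a norm. We will often use that
\begin{equation}\label{e:mod}
\|X\|_e\le\|X\|\quad\text{and}\quad \|XY\|_e\le\|X\|_e\|Y\|.
\end{equation}
For a projection $P\in \M$ define
\begin{equation}\label{e:sets}
\begin{aligned}
\V&:=\{V\in\M \mid V^*V=P\},\\
\X&:=\{X\in\M P\mid X^*X\ge aP\text{ for some }a>0\},\\
\B&:=\{X\in\M P\mid \|X\|\le1\}.
\end{aligned}
\end{equation}
The following is essentially \cite[Lemma 6.4 and Theorem 7.1]{KLZ}. We include the proof to cover the projective case.

\begin{proposition}\label{P:param}
(i) The map $A\mapsto\theta_A:=\sum_gL_gA\pi_g^*$ is a bijection from $\FG$ onto the set of operators $T\in B(H,H_G)$ that are bounded below and intertwine $\pi$ with $\lambda\otimes I_o$. It maps $\PG$ onto the isometric intertwiners.

(ii) If $\FG\ne\emptyset$, then $\PG\neq\emptyset$. Fix $A\in\PG$ and let $P:=\theta_A\theta_A^*\in\M$. Then $X\mapsto L_e^*X\theta_A$ maps $(\X,\|\cdot\|_e)$ isometrically onto $\FG$, and it maps $\V$ onto $\PG$.
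\end{proposition}

\begin{proof}
(i) We have $\theta_A^*\theta_A=S_A$ and $L_e^*\theta_A=A$. Since $\pi_{hk}^*\pi_h=\sigma(h,k)\pi_k^*$,
\[
\theta_A\pi_h=\sum_k\sigma(h,k)L_{hk}A\pi_k^*=(\lambda_h\otimes I_o)\theta_A .
\]
Conversely, let $T$ be an intertwiner and $A:=L_e^*T$. Then $L_g^*T=L_e^*(\lambda_g^*\otimes I_o)T=A\pi_g^*$, so $T=\theta_A$ and $S_A=T^*T$.

(ii) If $T$ is an intertwiner that is bounded below, then $T|T|^{-1}$ is an isometric intertwiner. For $A\in\PG$, the intertwiners are exactly the operators $T=X\theta_A$ with $X\in\M P$, and $X=T\theta_A^*$ is unique. Clearly $T$ is bounded below if and only if $X\in\X$, and it is isometric if and only if $X\in\V$. Finally, $\|L_e^*X\theta_A\|=\|L_e^*XP\|=\|X\|_e$.
\end{proof}

\begin{lemma}\label{L:basic}
(i) For each $\xi\in H_G$ the function $X\mapsto\|X\xi\|$ is lower semicontinuous on $(\M,\|\cdot\|_e)$. Hence so is $X\mapsto \|X\|$.

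(ii) $\B$ is complete for $\|\cdot\|_e$.

(iii) If $G$ is infinite, then $\RG$ and $\M$ are diffuse, i.e., they have no minimal projections.
\end{lemma}

\begin{proof}
(i) This follows from (\ref{e:sum}).

(ii) The set $L_e^*\B$ is compact in the weak operator topology, so it is norm closed in $B(H_G,H_o)$.

(iii) This is well known. Let $z$ be the central support of a minimal projection of $\RG$. Then $\RG z$ is a finite factor of type $I$, so $z\ell^2(G)=\overline{\RG z\chi_e}$ is finite dimensional. Thus $\sum_g\|z\chi_g\|^2<\infty$. As $\|z\chi_g\|=\|z\chi_e\|>0$ for all $g$, the group is finite. A minimal projection of $\M$ would be equivalent to a subprojection of $I\otimes q$ with $q$ of rank one, and so would give a minimal projection of $\RG$.
\end{proof}

We recall that a diffuse von Neumann algebra with a faithful normal tracial state contains a unital copy of $L^\infty[0,1]$ on which the trace is the integral.

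\section{Absolute retracts and Hilbert space topology}\label{S:top}

A metrizable space $D$ is an \emph{absolute retract} if every continuous map into $D$ from a closed subset of a metric space extends continuously to the whole space. Absolute retracts are contractible and locally contractible. Their finite products and their retracts are again absolute retracts. A closed subset $Z$ of a metric space $C$ is a \emph{$Z$-set} if every continuous map from a compact metric space into $C$ is a uniform limit of continuous maps into $C\setminus Z$. This notion depends only on the topology of $C$.

We use the following known results.

\begin{theorem}\label{T:known}
(i) A nonempty convex subset of a normed space is an absolute retract.

(ii) A path-connected open subset of a Banach space whose homotopy groups vanish is an absolute retract.

(iii) A closed convex subset of a Banach space that is not locally compact is homeomorphic to an infinite dimensional Hilbert space.

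(iv) If $C$ is an infinite dimensional Hilbert space and $Z_1,Z_2,\dots$ are $Z$-sets in $C$, then $C\setminus\bigcup_kZ_k$ is homeomorphic to $C$.
\end{theorem}

Part (i) is due to Dugundji \cite{Du}, and for (ii) see \cite{Pa}. Part (iii) is contained in \cite[Theorem 3]{BC}; its separable case is due to Klee, Dobrowolski and Toru\'nczyk. Part (iv) is due to Anderson, Henderson and West \cite{AHW} for separable spaces, and to Cutler \cite{Cu} and Chapman \cite{Ch} in general. See also \cite[Chapter 2]{Sa}, and see \cite{To} for the equivalence of the usual definitions of a $Z$-set.

The next lemma is the usual partition of unity argument. It will let us pass from continuity in a weak norm to continuity in the operator norm.

\begin{lemma}\label{L:PL}
Let $C$ be a convex subset of a normed space, let $Y$ be a metric space, and let $f:Y\to C$ and $\eps:Y\to(0,\infty)$ be continuous. Then there are a locally finite partition of unity $\{\phi_i\}$ on $Y$ and points $c_i\in C$ such that $f_1:=\sum_i\phi_ic_i$ satisfies $\|f_1(y)-f(y)\|<\eps(y)$ for all $y$. The map $f_1$ is continuous for every norm on the ambient vector space.
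\end{lemma}

\begin{proof}
Take a partition of unity subordinate to the open cover formed by the sets $\{y\mid \|f(y)-c\|<\eps(y)\}$, $c\in C$. Locally $f_1$ is a finite sum.
\end{proof}

\begin{proposition}\label{P:criteria}
Let $C$ be a nonempty convex subset of a normed space and let $D\subset C$.

(i) Assume that for every metric space $Y$ and all continuous maps $f:Y\to C$ and $\eps:Y\to(0,1]$ there is a continuous $f':Y\to D$ with $\|f'(y)-f(y)\|<\eps(y)$ for all $y$. Then $D$ is an absolute retract.

(ii) Assume that $C$ is bounded, complete and not compact, that $D$ is a $G_\delta$ in $C$, and that every continuous map from a compact metric space into $C$ is a uniform limit of continuous maps into $D$. Then $D$ is homeomorphic to an infinite dimensional Hilbert space.
\end{proposition}

\begin{proof}
(i) Let $Y_o\ne\emptyset$ be closed in $Y$ and let $f:Y_o\to D$ be continuous. Extend $f$ to a map $Y\to C$ by Theorem \ref{T:known} (i). Apply the hypothesis on $Y\setminus Y_o$ with $\eps(y)=\min\{1,\operatorname{dist}(y,Y_o)\}$. The map that equals $f$ on $Y_o$ and $f'$ elsewhere is a continuous extension with values in $D$.

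(ii) Every neighborhood in $C$ contains a closed homothetic copy of $C$, so $C$ is not locally compact. By Theorem \ref{T:known} (iii), $C$ is homeomorphic to an infinite dimensional Hilbert space. The set $C\setminus D$ is a countable union of closed sets, and each of them is a $Z$-set by hypothesis. Now apply Theorem \ref{T:known} (iv).
\end{proof}

\section{Finite groups}\label{S:finite}

For cardinals $m\le n$, let $St(m,n)$ be the set of isometries from a Hilbert space of dimension $m$ into one of dimension $n$, with the norm topology.

\begin{theorem}\label{T:finite}
Let $G$ be finite, let $d:=\dim H_o$, and assume that $\FG\neq\emptyset$. Let the inequivalent irreducible constituents of $\pi$ have dimensions $n_1,\dots,n_k$ and multiplicities $m_1,\dots,m_k$. Then $\PG$ is homeomorphic to $\prod_iSt(m_i,n_id)$ and is a deformation retract of $\FG$. Moreover:

(i) If $d$ is finite, both spaces are path-connected and neither is contractible.

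(ii) If $d$ is infinite and $m_i<d$ for all $i$, both spaces are absolute retracts.

(iii) If $d$ is infinite and $m_i=d$ for some $i$, neither space is connected.
\end{theorem}

\begin{proof}
The $i$th constituent occurs $n_i$ times in $\lambda$. By Schur's lemma, the intertwiners of $\pi$ with $\lambda\otimes I_o$ correspond to tuples of operators $T_i:K_i\to K_i'$, where $\dim K_i=m_i$ and $\dim K_i'=n_id$. Also $\|A-B\|\le\|\theta_A-\theta_B\|\le|G|^{1/2}\|A-B\|$. So Proposition \ref{P:param} (i) identifies $\PG$ with $\prod_i St(m_i,n_id)$ and $\FG$ with $\prod_iO_i$, where $O_i$ is the open set of operators in $B(K_i,K_i')$ that are bounded below. The maps $T\mapsto T((1-t)I+t|T|^{-1})$ give the deformation retraction.

(i) A product of complex Stiefel manifolds is a closed connected manifold of positive dimension. Its top homology mod $2$ is nonzero.

(ii) By Lemma \ref{L:PL}, a map from a sphere (of dimension $\ge 0$) into $O_i$ is homotopic in $O_i$ to a map $f_1$ with values in the span of finitely many operators. The ranges of these operators span a closed subspace of dimension less than $d$. Choose an isometry $W:K_i\to K_i'$ whose range is orthogonal to that subspace. Then $(1-t)f_1+tW$ stays in $O_i$, so $f_1$ is null-homotopic. Now apply Theorem \ref{T:known} (ii).

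(iii) On $St(d,d)$ the continuous function $V\mapsto\|I-VV^*\|$ takes exactly the values $0$ and $1$.
\end{proof}

\begin{remark}\label{R:correction}
The proof of necessity in \cite[Theorem 8.1 (ii)]{KLZ} produces one representation for which $\FG$ is disconnected. The conclusion can fail for other representations of the same group. For instance, if $G=\{e\}$, $H=\mathbb C$ and $H_o=\ell^2$, then $\FG=\ell^2\setminus\{0\}$. Theorem \ref{T:finite} gives the exact condition.
\end{remark}

\section{Partial isometries in a finite von Neumann algebra}\label{S:trace}

In this section only, $\M$ is an arbitrary diffuse von Neumann algebra with a faithful normal tracial state $\tau$, and $\|X\|_2:=\tau(X^*X)^{1/2}$. We fix a nonzero projection $P\in\M$ and define $\V$, $\X$ and $\B$ by (\ref{e:sets}). Our aim is the following theorem.

\begin{theorem}\label{T:trace}
The space $(\V,\|\cdot\|_2)$ is homeomorphic to the infinite dimensional Hilbert space $L^2(\M,\tau)P$.
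\end{theorem}

The set $\V$ is closed in $\B$ for $\|\cdot\|_2$, so this norm is too strong for Proposition \ref{P:criteria}. The weak topology is not suitable either, because it makes $\B$ compact. We use a topology that lies between the two.

As $P\M P$ is diffuse, it contains a unitary $u$ with $\tau(u^k)=0$ for all $k\ge1$. Extend the vectors $u^k/\|P\|_2$, $k\geq1$, to an orthonormal basis $\{\xi_\alpha\}$ of $L^2(\M,\tau)$, and set
\[
\|X\|_w:=\sup_\alpha|(X,\xi_\alpha)|\le\|X\|_2\le\|X\|.
\]

\begin{lemma}\label{L:w}
For the norm $\|\cdot\|_w$, the set $\B$ is complete and not compact, and $\V$ is a $G_\delta$ in $\B$. On $\V$, the norms $\|\cdot\|_w$ and $\|\cdot\|_2$ define the same topology.
\end{lemma}

\begin{proof}
The set $\B$ is weakly compact in $L^2(\M,\tau)$. Its image under the bounded linear map $X\mapsto\{(X,\xi_\alpha)\}_\alpha$ into $c_0$ of the index set is therefore weakly compact, hence norm closed. So $\B$ is complete. It is not compact, since $u^k\in\B$ and $\|u^k-u^l\|_w=\|P\|_2$ for $k\ne l$.

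For $X\in\B$ we have $X^*X\le P$, so $X\in\V$ if and only if $\|X\|_2^2>\tau(P)-1/k$ for all $k$. These are open conditions, because $\|X\|_2^2=\sum_\alpha|(X,\xi_\alpha)|^2$ is lower semicontinuous for $\|\cdot\|_w$.

Finally, $\|\cdot\|_w$-convergence in $\V$ implies weak convergence in $L^2(\M,\tau)$. This implies $\|\cdot\|_2$-convergence, because $\|\cdot\|_2$ is constant on $\V$.
\end{proof}

For $X,U\in\M$ with $\|X\|<1$ and $\|X^*U\|<1$, consider the M\"obius transformation (cf.\ \cite{Ha})
\begin{equation}\label{e:mob}
\Phi(X,U):=X+(I-XX^*)^{1/2}U(I+X^*U)^{-1}(I-X^*X)^{1/2}.
\end{equation}
The next fact is classical.

\begin{lemma}\label{L:mob}
If $U$ is unitary, then $\Phi(X,U)$ is an isometry, and so $\Phi(X,U)P\in\V$.
\end{lemma}

\begin{proof}
Given a vector $\xi$, let $\zeta:=(I+X^*U)^{-1}(I-X^*X)^{1/2}\xi$. Then
\[
\begin{pmatrix}X&(I-XX^*)^{1/2}\\(I-X^*X)^{1/2}&-X^*\end{pmatrix}
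\begin{pmatrix}\xi\\U\zeta\end{pmatrix}
=\begin{pmatrix}\Phi(X,U)\xi\\ \zeta\end{pmatrix}.
\]
The matrix is unitary and $\|U\zeta\|=\|\zeta\|$. Hence $\|\Phi(X,U)\xi\|=\|\xi\|$.
\end{proof}

For each $n$, choose mutually orthogonal projections $p_1,\dots,p_n\in\M$ of trace $1/n$, and let $U_z:=\sum_jz_jp_j$ for $z\in\mathbb C^n$. This operator is unitary when $z$ is in the torus $\mathbb T^n$, whose normalized Haar measure we denote by $dz$. The following estimate is the heart of the matter.

\begin{lemma}\label{L:key}
Let $0<r<1$ and let $X\in\M P$ with $\|X\|\le r$. Then
\[
\int_{\mathbb T^n}\|\Phi(X,U_z)P-X\|_w^4\,dz\le\frac{16}{n(1-r)^4}.
\]
\end{lemma}

\begin{proof}
Put $a:=(I-XX^*)^{1/2}$ and $b:=(I-X^*X)^{1/2}P$. Both are contractions. The function
\[
D(z):=\Phi(X,U_z)P-X=aU_z(I+X^*U_z)^{-1}b
\]
is holomorphic for $\max_j|z_j|<1/r$, and $D(0)=0$. Differentiate, using the identity $I-U(I+X^*U)^{-1}X^*=(I+UX^*)^{-1}$. For $c\in\mathbb C^n$ this gives
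\[
\sum_jc_j\,\partial_jD(z)=a(I+U_zX^*)^{-1}U_c(I+X^*U_z)^{-1}b .
\]
For $z\in\mathbb T^n$ both inverses have norm at most $(1-r)^{-1}$, while $\|U_c\|_2^2=\frac1n\sum_j|c_j|^2$. Hence the functions $f_\alpha(z):=(D(z),\xi_\alpha)$ satisfy
\begin{equation}\label{e:grad}
\sum_j|\partial_jf_\alpha(z)|^2\le\frac1{n(1-r)^4}\qquad(z\in\mathbb T^n).
\end{equation}

Let $F=\sum_m a_mz^m$ be holomorphic near the closed unit polydisc, with $F(0)=0$. By Parseval's identity,
\[
\int_{\mathbb T^n}|F|^2\,dz=\sum_{m\neq0}|a_m|^2\le\sum_{m}\Big(\sum_jm_j^2\Big)|a_m|^2=\int_{\mathbb T^n}\sum_j|\partial_jF|^2\,dz .
\]
Take $F=f_\alpha^2$, so that $\partial_jF=2f_\alpha\partial_jf_\alpha$. By (\ref{e:grad}),
\[
\int_{\mathbb T^n}|f_\alpha|^4\,dz\le\frac4{n(1-r)^4}\int_{\mathbb T^n}|f_\alpha|^2\,dz .
\]
Only countably many $f_\alpha$ are nonzero, because $D$ has separable range. On $\mathbb T^n$ we have $\|D(z)\|_w^4\le\sum_\alpha|f_\alpha(z)|^4$, and $\sum_\alpha|f_\alpha(z)|^2=\|D(z)\|_2^2\le4$ by Lemma \ref{L:mob}. Summing over $\alpha$ finishes the proof.
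\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trace}]
We apply Proposition \ref{P:criteria} (ii) to $\V\subset(\B,\|\cdot\|_w)$. By Lemma \ref{L:w}, only the approximation hypothesis remains to be checked.

Let $Y$ be a compact metric space, let $f:Y\to\B$ be continuous for $\|\cdot\|_w$, and let $\eps>0$. Apply Lemma \ref{L:PL} and multiply the resulting map by a number $r<1$ close to $1$. We obtain a map $f_1:Y\to r\B$ that is continuous in the operator norm and satisfies $\|f_1(y)-f(y)\|_w<\eps$. The set $K:=f_1(Y)$ is compact in the operator norm.

By (\ref{e:mob}), the maps $X\mapsto\Phi(X,U)P-X$ with $U$ unitary are uniformly equicontinuous on $r\B$ in the operator norm. So there is a finite set $K_o\subset K$ such that for each $X\in K$ there is an $X'\in K_o$ with
\[
\big\|(\Phi(X,U)P-X)-(\Phi(X',U)P-X')\big\|<\eps\quad\text{for all unitaries }U.
\]
Choose $n$ with $16|K_o|<n(1-r)^4\eps^4$. Summing the estimate of Lemma \ref{L:key} over $K_o$, we find a single $z\in\mathbb T^n$ with $\|\Phi(X',U_z)P-X'\|_w<\eps$ for all $X'\in K_o$. Then
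\[
f'(y):=\Phi(f_1(y),U_z)P
\]
is a continuous map of $Y$ into $\V$, and $\|f'(y)-f(y)\|_w<3\eps$ for all $y$.

Thus $\V$ is homeomorphic to an infinite dimensional Hilbert space, whose dimension must be the density character of $\V$. The set $\V$ lies in $L^2(\M,\tau)P$ and spans a dense subspace of it, since it contains $UP$ for every unitary $U$. So the two spaces have the same density character.
\end{proof}

\begin{corollary}\label{C:unitary}
The unitary group of $\M$, with the strong operator topology, is homeomorphic to $L^2(\M,\tau)$. In particular, the unitary group of every $II_1$ factor with separable predual is homeomorphic to $\ell^2$.
\end{corollary}

\begin{proof}
Take $P=I$. Isometries in $\M$ are unitary, and $\|\cdot\|_2$ induces the strong operator topology on bounded sets.
\end{proof}

\begin{proposition}\label{P:polar}
Let $\mathscr S$ be the convex set of positive invertible elements of $P\M P$. With the norm $\|\cdot\|_2$ on all three sets, $(V,S)\mapsto VS$ is a homeomorphism of $\V\times\mathscr S$ onto $\X$.
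\end{proposition}

\begin{proof}
The map is bijective by the polar decomposition. It is continuous because
\[
\|VS-V_oS_o\|_2\le\|S-S_o\|_2+\|V-V_o\|_2\|S_o\|.
\]
Let $X=VS$ and $X_o=V_oS_o$. By the Powers--St\o rmer inequality,
\[
\|S-S_o\|_2^2\le\|X^*X-X_o^*X_o\|_1\le\|X-X_o\|_2(\|X\|_2+\|X_o\|_2).
\]
Moreover $V-V_o=(V(S_o-S)+X-X_o)S_o^{-1}$, with the inverse taken in $P\M P$. So the inverse map is continuous at $X_o$.
\end{proof}

\section{Topology of operator frame generators}\label{S:main}

This section is devoted to the main theorem.

\begin{theorem}\label{T:main}
Let $(G,\pi,H)$ be a unitary or projective unitary representation of an infinite discrete group, and assume that the set $\FG$ of its frame generators with range in $H_o$ is nonempty.

(i) $\FG$ and $\PG$ are absolute retracts. In particular, they are contractible and locally contractible.

(ii) If $\pi$ is countably generated, then $\PG$ is homeomorphic to an infinite dimensional Hilbert space. If $\dim H_o<\infty$, it is homeomorphic to $H$.

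(iii) If $\pi$ is not countably generated, then $\PG$ is not completely metrizable, and so it is not homeomorphic to a Hilbert space.

(iv) $\FG$ is of the first category in itself, and so it is never homeomorphic to a Hilbert space.
\end{theorem}

We return to the notation of Section \ref{S:param}. Thus $\M=\RG\otimes B(H_o)$, a Parseval generator $A$ is fixed, and $P=\theta_A\theta_A^*$. We identify $\FG$ and $\PG$ with $\X$ and $\V$, equipped with $\|\cdot\|_e$.

The case $\dim H_o<\infty$ will follow from Section \ref{S:trace}. When $\dim H_o=\infty$, the norm $\|\cdot\|_e$ is not equivalent to a trace norm. We use instead the fact that $\M$ then contains isometries of arbitrarily small $\|\cdot\|_e$-norm. The following lemma is a variant of \cite[Lemma 8.4]{KLZ}, where a path of Cuntz-type isometries is shown to be continuous for $\|\cdot\|_e$. It is also in the spirit of the Dixmier--Douady contraction \cite{DD}.

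\begin{lemma}\label{L:isom}
Assume that $G$ and $\dim H_o$ are infinite. There are $\|\cdot\|_e$-continuous paths $\{W_t\}$ and $\{T_t\}$, $t\in[0,1]$, in $\M$ with $W_0=I$ and $T_0=0$, such that for $t>0$ the operators $W_t$ and $T_t$ are isometries and
\[
W_t^*T_t=0,\qquad\|W_t-I\|_e\le2\sqrt t,\qquad\|T_t\|_e\le\sqrt t .
\]
\end{lemma}

\begin{proof}
Let $\Omega:=\mathbb R/\mathbb Z$ with Lebesgue measure. By Lemma \ref{L:basic} (iii) we may regard $L^\infty(\Omega)$ as a unital subalgebra of $\RG$ on which $\tau$ is the integral. Write $H_o=L^2(\Omega)\otimes K$ with $\dim K=\dim H_o$. Then
\[
L^\infty(\Omega,B(L^2(\Omega)))\otimes B(K)\subset\M,\qquad E(Z\otimes b)=\Big(\int_\Omega Z(x)\,dx\Big)\otimes b .
\]
For $x\in\Omega$ and $t\in[0,1]$, let $Q_t(x)$ be the projection of $L^2(\Omega)$ onto the functions supported in the arc $[x,x+t]$. The projections $Q_t$ increase with $t$, and $\int_\Omega Q_t(x)\,dx=tI$. For $t>0$, let $v_t(x)$ be the rank one partial isometry that sends the constant function $1$ to $t^{-1/2}1_{[x,x+t]}$. Then $Q_tv_t=v_t$, and $t\mapsto v_t$ is continuous on $(0,1]$ in the operator norm.

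Choose isometries $s_1,s_2\in B(K)$ with orthogonal ranges, and an isometry $w\in B(H_o)$ with range $\mathbb C1\otimes K$. Define
\[
W_t:=(I-Q_t)\otimes I_K+Q_t\otimes s_1,\qquad T_t:=(v_t\otimes s_2)(I\otimes w)\quad(t>0).
\]
These are isometries. We have $W_t^*T_t=0$, because $(I-Q_t)v_t=0$ and $s_1^*s_2=0$. For $0\le s\le t\le1$,
\[
W_t-W_s=(Q_t-Q_s)\otimes(s_1-I_K),
\]
and so $\|W_t-W_s\|_e^2\le4(t-s)$. Since $T_tT_t^*\le Q_t\otimes I_K$, we have $\|T_t\|_e^2\le t$. This also gives the continuity of $T_t$ at $0$.
\end{proof}

\begin{lemma}\label{L:approx}
Assume that $G$ and $\dim H_o$ are infinite. For the norm $\|\cdot\|_e$, each of the pairs $(C,D)=(\B,\V)$ and $(C,D)=(\M P,\X)$ satisfies the hypothesis of Proposition \ref{P:criteria} (i).
\end{lemma}

\begin{proof}
Let $f:Y\to C$ and $\eps:Y\to(0,1]$ be continuous. By Lemma \ref{L:PL} there is a map $f_1:Y\to C$, continuous in the operator norm, with $\|f_1(y)-f(y)\|_e<\eps(y)/2$. Put $R(y):=(P-f_1(y)^*f_1(y))^{1/2}$ for the first pair and $R(y):=P$ for the second. In both cases $R$ is continuous in the operator norm and $\|R(y)\|\le1$. Define
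\[
t(y):=\Big(\frac{\eps(y)}{4\|f_1(y)\|+2}\Big)^2,\qquad f'(y):=W_{t(y)}f_1(y)+T_{t(y)}R(y).
\]
Then $f'(y)\in\M P$ and $f'(y)^*f'(y)=f_1(y)^*f_1(y)+R(y)^2$. This equals $P$ for the first pair and majorizes $P$ for the second. So $f'$ takes values in $D$.

By (\ref{e:mod}),
\[
\|W_tX-W_sX_o\|_e\le\|X-X_o\|+\|W_t-W_s\|_e\|X_o\|,
\]
and the same holds for $T_t$. Hence $f'$ is continuous. Again by (\ref{e:mod}),
\[
\|f'(y)-f_1(y)\|_e\le(2\|f_1(y)\|+1)\sqrt{t(y)}=\eps(y)/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{(i) and (ii) for $d:=\dim H_o<\infty$.} The algebra $\M$ is diffuse and has the faithful normal tracial state $\frac1d\operatorname{Tr}\circ E$. For this trace,
\[
\|X\|_2\le\|X\|_e\le\sqrt d\,\|X\|_2 .
\]
By Theorem \ref{T:trace}, $\PG$ is homeomorphic to an infinite dimensional Hilbert space. By Proposition \ref{P:polar}, $\FG$ is homeomorphic to the product of $\PG$ with a convex subset of a normed space. So both are absolute retracts.

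It remains to show that the density character $\kappa$ of $\PG$ equals $\dim H$. Since $\PG\subset B(H,H_o)$, the space $H$ is infinite dimensional and $\kappa\le\dim H$. On the other hand, $A\pi_g^*\in\PG$ for all $g$, so the ranges of the operators $B^*$, $B\in\PG$, span a dense subspace of $H$. The same is then true when $B$ runs over a dense subset of $\PG$. Hence $\dim H\le d\kappa=\kappa$.

\emph{(i) and (ii) for $\dim H_o=\infty$.} Part (i) follows from Lemma \ref{L:approx} and Proposition \ref{P:criteria} (i). For (ii) we apply Proposition \ref{P:criteria} (ii) to $\V\subset\B$. The approximation hypothesis holds by Lemma \ref{L:approx}, and $\B$ is complete by Lemma \ref{L:basic} (ii). Let $w_1,w_2,\dots\in B(H_o)$ be isometries with mutually orthogonal ranges. The elements $(I\otimes w_k)P$ of $\B$ are at mutual distance $\sqrt2\,\|P\|_e>0$, so $\B$ is not compact.

Let $\{x_n\}$ be a countable subset of $H$ whose orbits span a dense subspace, and put $\xi_n:=\theta_Ax_n$. For $X\in\B$, the positive operator $P-X^*X$ commutes with $\lambda\otimes I_o$. It is therefore zero if and only if it annihilates every $\xi_n$. Thus
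\[
\V=\bigcap_{n,k}\{X\in\B\mid\|X\xi_n\|>\|\xi_n\|-1/k\},
\]
which is a $G_\delta$ by Lemma \ref{L:basic} (i).

\emph{(iii)} The set $[0,1]$ has a subset $\Lambda$ of cardinality $\aleph_1$ that is not an $F_\sigma$. Indeed, take $\aleph_1$ points of a Bernstein set. The resulting set contains no nonempty perfect set, whereas every uncountable $F_\sigma$ does.

Since $\pi$ is not countably generated, it is a direct sum of uncountably many nonzero cyclic representations. After grouping summands we can write $P=\sum_{y\in\Lambda}P_y$, with mutually orthogonal nonzero projections $P_y\in\M$. Also $H_o$ is not separable, so there are isometries $w_y\in B(H_o)$, $y\in\Lambda$, with mutually orthogonal ranges. With $T_t$ as in Lemma \ref{L:isom}, define
\[
c(t):=\sum_{y\in\Lambda}(I\otimes w_y)\,T_{|t-y|}\,P_y\qquad(t\in[0,1]).
\]
The summands are partial isometries with mutually orthogonal initial spaces and mutually orthogonal ranges. Hence $c(t)\in\B$ and $c(t)^*c(t)=\sum_{y\ne t}P_y$. It follows that
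\[
c^{-1}(\V)=[0,1]\setminus\Lambda .
\]
The operator $L_e^*(c(t)-c(s))$ is the sum of the operators $w_yL_e^*(T_{|t-y|}-T_{|s-y|})P_y$. These have mutually orthogonal supports and mutually orthogonal ranges, so
\[
\|c(t)-c(s)\|_e\le\sup_{y\in\Lambda}\|T_{|t-y|}-T_{|s-y|}\|_e .
\]
The path $T_t$ is uniformly continuous, and so $c$ is continuous. Since $[0,1]\setminus\Lambda$ is not a $G_\delta$, the set $\V$ is not a $G_\delta$ in $\B$. But a completely metrizable subspace of a metric space is always a $G_\delta$.

\emph{(iv)} The sets $\X_k:=\{X\in\X\mid\|X\|\le k\}$ cover $\X$, and they are closed in $\X$ by Lemma \ref{L:basic} (i). We show that they have empty interior. Let $X\in\X$, with $X^*X\ge aP$ and $a>0$, and put $\beta:=k/\sqrt a$. The algebra $\M$ is diffuse and $\rho:=\tau\otimes\operatorname{Tr}$ is a faithful normal semifinite trace on it. So there are nonzero projections $q\le P$ with $\rho(q)$ arbitrarily small. The operator $X':=X(P+\beta q)$ belongs to $\X$, and $\|X'\|\ge(1+\beta)\sqrt a>k$. On the other hand,
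\[
\|X'-X\|_e^2=\beta^2\|E(XqX^*)\|\le\beta^2\rho(XqX^*)\le\beta^2\|X\|^2\rho(q),
\]
which is arbitrarily small.
\end{proof}

\begin{example}\label{E:gabor}
The time-frequency shifts along a lattice $\Gamma\subset\mathbb R^{2n}$ form a projective representation of $\Gamma$ on $L^2(\mathbb R^n)$. Assume that $\Gamma$ admits a Gabor frame. By Theorem \ref{T:main} with $H_o=\mathbb C$, the windows of Parseval Gabor frames over $\Gamma$ form a subset of $L^2(\mathbb R^n)$ that is homeomorphic to $\ell^2$. The windows of arbitrary Gabor frames over $\Gamma$ form an absolute retract.
\end{example}

\begin{remark}\label{R:final}
(i) When $\dim H_o=\infty$, the statement about $\FG$ cannot be reduced to $\PG$ by the map $B\mapsto BS_B^{-1/2}$, because that map is not continuous. Indeed, $X_t:=(W_t+T_t)P$ tends to $P$ as $t\to0$. Its polar part is $X_t/\sqrt2$, which does not tend to $P$.

(ii) Theorems \ref{T:finite} and \ref{T:main} decide, for every discrete group and every $\pi$ and $H_o$, whether $\FG$ and $\PG$ are connected and whether they are contractible. For infinite $G$ we have not identified $\FG$ itself with a standard model space. When $\dim H_o<\infty$, the proof shows that it is homeomorphic to $H\times\mathscr S$, with $\mathscr S$ as in Proposition \ref{P:polar}.
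\end{remark}

\end{document}
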